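\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\allowdisplaybreaks

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ichi}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title[Mixed norm criterion for bilinear Fourier multipliers]
{An elementary proof of the mixed norm criterion
for bilinear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bilinear Fourier multipliers, limited smoothness,
paraproducts, heat flow}

\subjclass[2020]{42B15, 42B25, 42B30}

\begin{abstract}
We give a short proof of the $L^2 \times L^{\infty} \to L^2$ and
$L^2 \times L^2 \to L^1$ estimates of Miyachi, Shida, and Tomita
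for bilinear Fourier multipliers of limited smoothness.
One identity splits the operator into two paraproducts and a series
that converges absolutely in $L^1$.
All three parts are estimated with Plancherel's theorem,
Schwarz's inequality, and integration by parts.
We also recover the $L^2 \times BMO \to L^2$ and
$L^2 \times L^2 \to H^1$ estimates under vanishing conditions.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

A bounded measurable function $m$ on $\R^n \times \R^n$ acts on pairs
of Schwartz functions through the bilinear Fourier multiplier operator
\[
T_m(f_1,f_2)(x)
=\frac{1}{(2\pi)^{2n}}
\int_{(\R^n)^2}
e^{ix \cdot (\xi_1+\xi_2)}
m(\xi_1,\xi_2)\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,
d\xi_1 d\xi_2 .
\]
When $|\partial^{\alpha}m(\xi)| \le C_{\alpha}|\xi|^{-|\alpha|}$
up to a high order, the Lebesgue space bounds for $T_m$ are due to
Coifman-Meyer \cite{CM}, Kenig-Stein \cite{KS},
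and Grafakos-Torres \cite{GT}.
Versions that require little smoothness were found by
Tomita \cite{Tomita}, Grafakos-Si \cite{GS},
Grafakos-Miyachi-Tomita \cite{GMT},
and Miyachi-Tomita \cite{MT-RMI, MT-TMJ}.
Our subject is a criterion of this kind obtained by
Miyachi-Shida-Tomita \cite{MST}.

Its statement needs some notation.
We write $\|T_m\|_{X_1 \times X_2 \to Y}$ for the best constant $A$ in
$\|T_m(f_1,f_2)\|_Y \le A\|f_1\|_{X_1}\|f_2\|_{X_2}$,
where $f_1$ and $f_2$ range over Schwartz functions.
Fix $\Psi \in C^{\infty}(\R^{2n})$, supported in $\{1/2 \le |\xi| \le 2\}$,
with $\sum_{j \in \Z}\Psi(2^{-j}\xi)=1$ for $\xi \neq 0$, and put
\[
m_j(\xi_1,\xi_2)=m(2^j\xi_1,2^j\xi_2)\Psi(\xi_1,\xi_2),
\quad j \in \Z.
\]
With $\langle y \rangle=(1+|y|^2)^{1/2}$, the mixed norm of \cite{MST} is
\[
\|a\|_{W^{(s_1,s_2)}_2}
=\left\|\left\|
\langle D_{\xi_1} \rangle^{s_1}
\langle D_{\xi_2} \rangle^{s_2}
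a(\xi_1,\xi_2)\right\|_{L^2_{\xi_2}}
\right\|_{L^{\infty}_{\xi_1}} .
\]
The principal purpose of this paper is to give a simple proof of the
following theorem.

\begin{thm}[{\cite[Theorem 1.1]{MST}}]\label{mainthm}
For all $s_1>0$ and $s_2>n/2$,
\[
\|T_m\|_{L^2 \times L^\infty \to L^2}
+\|T_m\|_{L^2 \times L^2 \to L^1}
\lesssim
\sup_{j \in \Z}\|m_j\|_{W^{(s_1,s_2)}_2} .
\]
\end{thm}

For these exponents the theorem sharpens the results of
\cite{GMT, MT-RMI}, which ask for more than $n/2$ derivatives in $L^2$
in each variable.
The proof in \cite{MST} starts from the $L^2 \times L^\infty \to L^2$ bound.
It cuts $m$ into three pieces supported in cones and treats each piece
separately, two of them by means of a weighted Carleson measure estimate
from \cite{GMT}.
The cutting and the passage to the transpose are justified by
Besov spaces of product type and a pointwise multiplier theorem for them.

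We start from the $L^2 \times L^2 \to L^1$ bound instead.
For a fixed $\varphi \in \calS(\R^n)$ with $\varphi(0)=1$,
we show that
\begin{equation}\label{intro-identity}
m_j(\xi_1,\xi_2)
=\varphi(\xi_1)m_j(0,\xi_2)+m_j(\xi_1,0)\varphi(\xi_2)
+\int_{\R^n}U_j(\xi_1,y)V(\xi_2,y)\, dy,
\end{equation}
where the $L^2_y$-norms of $U_j(\xi,y)$ and $V(\xi,y)$ decay like a power
of $|\xi|$ both at $0$ and at $\infty$.
The last term can then be summed over $j$ by Schwarz's inequality and
Plancherel's theorem.
The first two terms give ordinary paraproducts, in which the rough part
of the symbol is merely a bounded linear multiplier acting on an $L^2$
function; we estimate them by one integration by parts along the heat flow.
Thus the proof of Theorem \ref{mainthm} has no case distinction, and it
uses no Besov spaces, Carleson measures, maximal functions, or $BMO$.

For smooth multipliers, vanishing on $\{\xi_1+\xi_2=0\}$ improves the
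target space to a Hardy space; see
Coifman-Lions-Meyer-Semmes \cite{CLMS} and
Grafakos-Nakamura-Nguyen-Sawano \cite{GNNS}.
The second theorem of \cite{MST} is a counterpart for limited smoothness,
and it follows from our argument with one further estimate at a single
scale.
The vanishing conditions refer to the representative of $m$ that is
continuous off the origin (see Lemma \ref{embedding}).

\begin{thm}[{\cite[Theorem 1.2]{MST}}]\label{mainthm2}
Suppose that $s_1>0$, $s_2>n/2$, and
$A=\sup_{j \in \Z}\|m_j\|_{W^{(s_1,s_2)}_2}<\infty$.
\begin{enumerate}
\item
$\|T_m\|_{L^2 \times BMO \to L^2} \lesssim A$,
provided that $m(\xi_1,0)=0$ for all $\xi_1 \neq 0$.
\item
$\|T_m\|_{L^2 \times L^2 \to H^1} \lesssim A$,
provided that $m(\xi_1,-\xi_1)=0$ for all $\xi_1 \neq 0$.
\end{enumerate}
\end{thm}

Several ingredients are borrowed.
Removing two paraproducts is the scheme of the $T(1)$ theorem of
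David-Journ\'e \cite{DJ}.
Freezing the multiplier at $\xi_1=0$ is the key step for one of the cones
in \cite[Section 4.1]{MST}, and the use of transposition and of Riesz
transforms also follows \cite{MST}.
The combination of a partial Fourier transform with Schwarz's inequality
appears in \cite[Lemma 3.3]{MT-TMJ}.
The last term of \eqref{intro-identity} has the form familiar from the
theory of Schur multipliers \cite{Pisier}.
The paraproduct estimate itself is classical \cite{CM}, and proofs of such
estimates by heat flow are known; see Petermichl-Volberg \cite{PV} for the
method and Kova\v{c}-\v{S}kreb \cite{Kovac-Skreb} for paraproducts.
The contribution of this paper is the identity \eqref{intro-identity}
for multipliers of limited smoothness and the resulting shortening of the
proofs.

The paper is arranged as follows.
Section \ref{section2} fixes notation and states the paraproduct estimate.
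Section \ref{section3} replaces the mixed norm by a weaker one that is
easier to handle.
Theorem \ref{mainthm} is proved in Section \ref{section4}, and
Theorem \ref{mainthm2} in Section \ref{section5}.
The Appendix contains a full proof of the paraproduct estimate.

\section{Preliminaries}\label{section2}

The constants implicit in $\lesssim$ depend only on $n$, on the parameters
$s_1,s_2,\delta,R$, and on fixed auxiliary functions.
We use $\calF f(\xi)=\widehat{f}(\xi)=\int e^{-ix\cdot\xi}f(x)\, dx$ and
$\sigma(D)f=\calF^{-1}[\sigma\widehat{f}\,]$.
If $\sigma=\sigma(\xi,y)$ depends on a parameter $y$, the operator is
written $\sigma(D,y)$.
The Sobolev norm is
$\|f\|_{W^s}=\|\langle \cdot \rangle^s\widehat{f}\|_{L^2}$.
For $s>n/2$, Schwarz's inequality gives
$\|\widehat{f}\|_{L^1} \lesssim \|f\|_{W^s}$, so that $W^s$ embeds in the
bounded continuous functions.
For $0<\delta<1$ and a fixed $h \in \calS(\R^n)$, we have
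\begin{equation}\label{elementary}
|e^{iy\cdot\xi}-1| \le 2|y|^{\delta}|\xi|^{\delta},
\qquad
\|h(\cdot+z)-h\|_{L^1} \lesssim \min\{1,|z|\} \le |z|^{\delta}.
\end{equation}
The heat kernel is $p_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$,
and $e^{t\Delta}f=p_t*f$.

Two facts on Hardy spaces are needed, in Section \ref{section5} only
(see \cite{FS} or \cite[Chapters III and IV]{Stein}).
Let $\mathcal{R}_k$ be the Riesz transform, with symbol $-i\zeta_k/|\zeta|$.
If $h \in L^1 \cap L^2$ and $\mathcal{R}_kh \in L^1$ for $k=1,\dots,n$,
then $h \in H^1$ and
\begin{equation}\label{Riesz}
\|h\|_{H^1} \lesssim \|h\|_{L^1}+\sum_{k=1}^n\|\mathcal{R}_kh\|_{L^1}.
\end{equation}
If $h \in H^1$ and $b \in L^{\infty}$, then
\begin{equation}\label{Fefferman}
\left|\int_{\R^n}hb\, dx\right| \lesssim \|h\|_{H^1}\|b\|_{BMO}.
\end{equation}

Throughout the paper, $\varphi$ denotes the Schwartz function
\[
\varphi(\xi)=\frac{1}{3}\int_1^4e^{-t|\xi|^2}\, dt,
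\]
which satisfies $\varphi(0)=1$.
The following form of the classical paraproduct estimate is proved in the
Appendix.

\begin{lem}\label{paraproduct}
Let $R>1$ and $f \in \calS(\R^n)$.
Let $g_j \in L^2(\R^n)$, $j \in \Z$, be zero for all but finitely many $j$,
and assume that $\widehat{g_j}$ is supported in
$\{R^{-1} \le 2^{-j}|\xi| \le R\}$.
Then
\[
\bigg\|\sum_{j}g_j\,\varphi(2^{-j}D)f\bigg\|_{L^1}
\lesssim \|f\|_{L^2}\bigg(\sum_j\|g_j\|_{L^2}^2\bigg)^{1/2}.
\]
\end{lem}

\section{Basic properties of the $X^{\delta}$-norm}\label{section3}

We regard a multiplier as a function of $\xi_1$ with values in a Sobolev
space, and we retain only its boundedness and its H\"older continuity at
the point $\xi_1=0$.
For $0<\delta<1$, we always write
\[
s=n/2+2\delta,
\]
and for a continuous function $a$ on $\R^n \times \R^n$ we set
\[
\|a\|_{X^{\delta}}
=\sup_{\xi_1 \in \R^n}\|a(\xi_1,\cdot)\|_{W^s}
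+\sup_{0<|\xi_1| \le 1}
|\xi_1|^{-\delta}\|a(\xi_1,\cdot)-a(0,\cdot)\|_{W^s}.
\]
Observe that $\|a\|_{L^{\infty}} \lesssim \|a\|_{X^{\delta}}$.

\begin{lem}\label{embedding}
Let $0<\delta<\min\{1,s_1\}$ and $n/2+2\delta \le s_2$.
A function $a \in L^2(\R^{2n})$ with $\|a\|_{W^{(s_1,s_2)}_2}<\infty$
has a continuous representative, and
$\|a\|_{X^{\delta}} \lesssim \|a\|_{W^{(s_1,s_2)}_2}$.
\end{lem}

\begin{proof}
The inverse Fourier transform of $\langle \cdot \rangle^{-s_1}$ is the
Bessel kernel
\[
G=\frac{1}{\Gamma(s_1/2)}\int_0^{\infty}e^{-t}t^{s_1/2}p_t\, \frac{dt}{t}.
\]
It has $L^1$-norm $1$.
By \eqref{elementary} and scaling,
$\|p_t(\cdot+z)-p_t\|_{L^1} \lesssim t^{-\delta/2}|z|^{\delta}$;
since $\delta<s_1$, this gives
$\|G(\cdot+z)-G\|_{L^1} \lesssim |z|^{\delta}$.
The function $h=\langle D_{\xi_1} \rangle^{s_1}a$ satisfies
$\|h(z,\cdot)\|_{W^{s_2}} \lesssim \|a\|_{W^{(s_1,s_2)}_2}$
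for almost every $z$, and
\[
a(\xi_1,\cdot)=\int_{\R^n}G(\xi_1-z)h(z,\cdot)\, dz
\]
for almost every $\xi_1$.
By Minkowski's inequality, the right side is a bounded and
$\delta$-H\"older function of $\xi_1 \in \R^n$ with values in $W^{s_2}$,
both constants being $\lesssim \|a\|_{W^{(s_1,s_2)}_2}$.
As $s_2 \ge s>n/2$, it is the required representative.
\end{proof}

Transposition in the second variable corresponds to the map
\[
a^{*}(\xi_1,\xi_2)=a(\xi_1,-\xi_1-\xi_2).
\]

\begin{lem}\label{stability}
Let $0<\delta<1$.
\begin{enumerate}
\item
$\|a^{*}\|_{X^{\delta/2}} \lesssim \|a\|_{X^{\delta}}$.
\item
If $\Phi \in C^{\infty}(\R^{2n})$ is a fixed function that is bounded
together with all its derivatives, then
$\|\Phi a\|_{X^{\delta}} \lesssim \|a\|_{X^{\delta}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Sobolev exponent of $X^{\delta/2}$ is $s-\delta$.
Translations and reflections preserve Sobolev norms, so
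$\|a^{*}(\xi_1,\cdot)\|_{W^{s-\delta}} \le \|a\|_{X^{\delta}}$.
For $|\xi_1| \le 1$, the first inequality of \eqref{elementary} gives
\begin{align*}
\|a^{*}(\xi_1,\cdot)-a^{*}(0,\cdot)\|_{W^{s-\delta}}
&\le \|a(\xi_1,\cdot)-a(0,\cdot)\|_{W^{s-\delta}}
+\|a(0,\cdot)-a(0,\cdot+\xi_1)\|_{W^{s-\delta}}
\\
&\le 3|\xi_1|^{\delta}\|a\|_{X^{\delta}} .
\end{align*}

(2) Multiplication by $\Phi(\xi_1,\cdot)$ and by
$\Phi(\xi_1,\cdot)-\Phi(0,\cdot)$ are operators on $W^s$ of norm
$\lesssim 1$ and $\lesssim |\xi_1|$, respectively.
The claim follows from the triangle inequality.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{section4}

For $0<\delta<1$ and $R>1$, let $\calA(\delta,R)$ be the set of continuous
functions $a$ supported in $\{R^{-1} \le |(\xi_1,\xi_2)| \le R\}$ with
$\|a\|_{X^{\delta}} \le 1$.
Given $s_1>0$ and $s_2>n/2$, fix $\delta$ as in Lemma \ref{embedding}.
By homogeneity, we may assume that $\sup_j\|m_j\|_{W^{(s_1,s_2)}_2}$ is a
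small constant, and we then have to bound the operator norms by a constant.
The map $(\xi_1,\xi_2) \mapsto (\xi_1,-\xi_1-\xi_2)$ is a linear involution
of norm at most $2$.
Hence Lemmas \ref{embedding} and \ref{stability} (1) give
\begin{equation}\label{reduction}
\begin{aligned}
m&=\sum_{j \in \Z}m_j(2^{-j}\cdot), &\quad m_j &\in \calA(\delta,2),
\\
m^{*}&=\sum_{j \in \Z}(m_j)^{*}(2^{-j}\cdot), &\quad
(m_j)^{*} &\in \calA(\delta/2,4).
\end{aligned}
\end{equation}

\subsection{The boundedness from $L^2 \times L^2$ to $L^1$}
\label{section4.1}

By the first line of \eqref{reduction}, this bound is a special case of the
next proposition.

\begin{prop}\label{main-prop}
If $m=\sum_{j \in \Z}a_j(2^{-j}\cdot)$ with $a_j \in \calA(\delta,R)$, then
$\|T_m\|_{L^2 \times L^2 \to L^1} \lesssim 1$.
\end{prop}

\begin{proof}
The partial sums of the series converge boundedly to $m$.
By dominated convergence and Fatou's lemma, we may therefore assume that
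only finitely many $a_j$ are nonzero.
Put $\omega(\xi)=\min\{|\xi|^{\delta},|\xi|^{-\delta}\}$, so that
\begin{equation}\label{omega}
\sum_{j \in \Z}\omega(2^{-j}\xi)^2 \lesssim 1 .
\end{equation}

{\it The decomposition.}
Define
\begin{align*}
c_j(\xi_1,\xi_2)&=a_j(\xi_1,\xi_2)-\varphi(\xi_1)a_j(0,\xi_2),
\\
U_j(\xi_1,y)&=\frac{\langle y \rangle^{s}}{(2\pi)^n}
\int_{\R^n}e^{-iy\cdot\xi_2}c_j(\xi_1,\xi_2)\, d\xi_2,
\\
V(\xi_2,y)&=\langle y \rangle^{-s}
\Big(\ichi_{\{|\xi_2| \le R\}}\,e^{iy\cdot\xi_2}-\varphi(\xi_2)\Big).
\end{align*}
The function $c_j$ vanishes for $|\xi_2|>R$, and
$c_j(\xi_1,0)=a_j(\xi_1,0)$ because $a_j(0,0)=0$.
Fourier inversion thus yields
\[
\int_{\R^n}U_j(\xi_1,y)V(\xi_2,y)\, dy
=c_j(\xi_1,\xi_2)-a_j(\xi_1,0)\varphi(\xi_2),
\]
that is,
\begin{equation}\label{identity}
a_j(\xi_1,\xi_2)
=\varphi(\xi_1)a_j(0,\xi_2)+a_j(\xi_1,0)\varphi(\xi_2)
+\int_{\R^n}U_j(\xi_1,y)V(\xi_2,y)\, dy.
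\end{equation}
We claim that
\begin{equation}\label{UV}
\|U_j(\xi,\cdot)\|_{L^2}+\|V(\xi,\cdot)\|_{L^2} \lesssim \omega(\xi).
\end{equation}
Note that
$\|U_j(\xi,\cdot)\|_{L^2}=(2\pi)^{-n}\|c_j(\xi,\cdot)\|_{W^s}$,
and that $\langle y \rangle^{\delta-s}$ is in $L^2$.
If $|\xi| \le R$, then
\begin{gather*}
\|c_j(\xi,\cdot)\|_{W^s}
\le \|a_j(\xi,\cdot)-a_j(0,\cdot)\|_{W^s}+|1-\varphi(\xi)|
\lesssim |\xi|^{\delta},
\\
|V(\xi,y)|
\le \langle y \rangle^{-s}\big(|e^{iy\cdot\xi}-1|+|1-\varphi(\xi)|\big)
\lesssim \langle y \rangle^{\delta-s}|\xi|^{\delta}.
\end{gather*}
If $|\xi|>R$, then $c_j(\xi,\cdot)=-\varphi(\xi)a_j(0,\cdot)$ and
$V(\xi,y)=-\varphi(\xi)\langle y \rangle^{-s}$,
while $|\varphi(\xi)| \lesssim |\xi|^{-\delta}$.
This proves \eqref{UV}.

{\it The estimates.}
Let $f_1,f_2 \in \calS(\R^n)$.
By \eqref{identity} and Fubini's theorem, which applies by \eqref{UV},
\begin{align*}
T_m(f_1,f_2)
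&=\sum_j\varphi(2^{-j}D)f_1 \cdot a_j(0,2^{-j}D)f_2
+\sum_ja_j(2^{-j}D,0)f_1 \cdot \varphi(2^{-j}D)f_2
\\
&\qquad
+\sum_j\int_{\R^n}U_j(2^{-j}D,y)f_1 \cdot V(2^{-j}D,y)f_2\, dy .
\end{align*}
The functions $a_j(0,\cdot)$ and $a_j(\cdot,0)$ are uniformly bounded and
supported in $\{R^{-1} \le |\xi| \le R\}$.
By Lemma \ref{paraproduct} and Plancherel's theorem, the first two sums
have $L^1$-norm $\lesssim \|f_1\|_{L^2}\|f_2\|_{L^2}$.
By Schwarz's inequality in $(j,y,x)$, the $L^1$-norm of the third is at most
\[
\bigg(\sum_j\int_{\R^n}\|U_j(2^{-j}D,y)f_1\|_{L^2}^2\, dy\bigg)^{1/2}
\bigg(\sum_j\int_{\R^n}\|V(2^{-j}D,y)f_2\|_{L^2}^2\, dy\bigg)^{1/2}.
\]
By Plancherel's theorem, \eqref{UV}, and \eqref{omega}, this is bounded by
a constant times
\[
\prod_{i=1}^2\bigg(\int_{\R^n}\sum_j\omega(2^{-j}\xi)^2
|\widehat{f_i}(\xi)|^2\, d\xi\bigg)^{1/2}
\lesssim \|f_1\|_{L^2}\|f_2\|_{L^2}.
\qedhere
\]
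\end{proof}

\subsection{The boundedness from $L^2 \times L^{\infty}$ to $L^2$}
\label{section4.2}

For $f_1,f_2,g \in \calS(\R^n)$, the change of variables
$\xi_2 \mapsto -\xi_1-\xi_2$ gives
\begin{equation}\label{transpose}
\int_{\R^n}T_m(f_1,f_2)\,g\, dx=\int_{\R^n}T_{m^{*}}(f_1,g)\,f_2\, dx .
\end{equation}
Proposition \ref{main-prop} applies to $m^{*}$ by the second line of
\eqref{reduction}.
So the right side of \eqref{transpose} is bounded in absolute value by a
constant times $\|f_1\|_{L^2}\|g\|_{L^2}\|f_2\|_{L^{\infty}}$.
Taking the supremum over $\|g\|_{L^2} \le 1$ finishes the proof of
Theorem \ref{mainthm}.
\qed

\section{Proof of Theorem \ref{mainthm2}}\label{section5}

\subsection{The boundedness from $L^2 \times L^2$ to $H^1$}
\label{section5.1}

We normalize $m$ as in Section \ref{section4}.
If $m$ vanishes on $\{\xi_1+\xi_2=0\}$ off the origin, then every $m_j$
vanishes on that set.
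Hence Theorem \ref{mainthm2} (2) follows from \eqref{reduction} and the
next proposition.

\begin{prop}\label{H1-prop}
If $m=\sum_{j \in \Z}a_j(2^{-j}\cdot)$ with $a_j \in \calA(\delta,R)$ and
$a_j(\xi_1,-\xi_1)=0$ for all $\xi_1$ and $j$, then
$\|T_m\|_{L^2 \times L^2 \to H^1} \lesssim 1$.
\end{prop}

\begin{proof}
Let $\sigma$ be the symbol of a Riesz transform.
Then $\sigma(D)T_m(f_1,f_2)$ is the value at $(f_1,f_2)$ of the operator
with multiplier $\sigma(\xi_1+\xi_2)m(\xi_1,\xi_2)$.
In view of \eqref{Riesz} and Proposition \ref{main-prop}, it suffices to
bound this operator from $L^2 \times L^2$ to $L^1$.

Take $\theta \in C^{\infty}(\R^n)$, equal to $1$ near the origin and
supported in $\{|\zeta| \le 1/(4R)\}$, and split
$\sigma(\xi_1+\xi_2)a_j=a_j'+a_j''$, where
\[
a_j'=\big((1-\theta)\sigma\big)(\xi_1+\xi_2)\,a_j,
\qquad
a_j''=(\theta\sigma)(\xi_1+\xi_2)\,a_j .
\]
Lemma \ref{stability} (2) and Proposition \ref{main-prop} take care of
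$\sum_ja_j'(2^{-j}\cdot)$.
On the support of $a_j''$, both $|\xi_1|$ and $|\xi_2|$ lie in
$[1/(4R),R]$.
Define $f_{i,j}$ by restricting $\widehat{f_i}$ to
$\{1/(4R) \le 2^{-j}|\xi| \le R\}$.
Since $\sum_j\|f_{i,j}\|_{L^2}^2 \lesssim \|f_i\|_{L^2}^2$,
it remains to prove
\begin{equation}\label{single-scale}
\|T_{a_j''(2^{-j}\cdot)}(f_{1,j},f_{2,j})\|_{L^1}
\lesssim \|f_{1,j}\|_{L^2}\|f_{2,j}\|_{L^2}.
\end{equation}

Fourier inversion for $\zeta \mapsto a_j(\xi_1,\zeta-\xi_1)$ gives
\[
a_j(\xi_1,\xi_2)=\int_{\R^n}L_j(\xi_1,y)e^{iy\cdot(\xi_1+\xi_2)}\, dy,
\qquad
\|\langle \cdot \rangle^sL_j(\xi_1,\cdot)\|_{L^2} \lesssim 1 .
\]
The vanishing condition says that $\int L_j(\xi_1,y)\, dy=0$.
Therefore
\[
a_j''(\xi_1,\xi_2)=\int_{\R^n}L_j(\xi_1,y)\mu_y(\xi_1+\xi_2)\, dy,
\qquad
\mu_y(\zeta)=\theta(\zeta)\sigma(\zeta)(e^{iy\cdot\zeta}-1),
\]
and consequently
\[
T_{a_j''(2^{-j}\cdot)}(f_{1,j},f_{2,j})
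=\int_{\R^n}\mu_y(2^{-j}D)
\big[L_j(2^{-j}D,y)f_{1,j} \cdot f_{2,j}\big]\, dy .
\]
The function $\rho=(\theta-\theta(2\,\cdot))\sigma$ is smooth and compactly
supported, and $\theta\sigma=\sum_{l \ge 0}\rho(2^l\cdot)$ off the origin.
By scaling and \eqref{elementary},
\[
\|\calF^{-1}\mu_y\|_{L^1}
\le \sum_{l \ge 0}
\|(\calF^{-1}\rho)(\cdot+2^{-l}y)-\calF^{-1}\rho\|_{L^1}
\lesssim |y|^{\delta}.
\]
Since $\langle y \rangle^{\delta-s}$ is in $L^2$, the left side of
\eqref{single-scale} is bounded by a constant times
\begin{align*}
&\|f_{2,j}\|_{L^2}\int_{\R^n}|y|^{\delta}
\|L_j(2^{-j}D,y)f_{1,j}\|_{L^2}\, dy
\\
&\quad \lesssim
\|f_{2,j}\|_{L^2}\bigg(\int_{\R^n}\langle y \rangle^{2s}
\|L_j(2^{-j}D,y)f_{1,j}\|_{L^2}^2\, dy\bigg)^{1/2}.
\end{align*}
Plancherel's theorem now gives \eqref{single-scale}.
\end{proof}

\subsection{The boundedness from $L^2 \times BMO$ to $L^2$}
\label{section5.2}

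If $m(\xi_1,0)=0$ for $\xi_1 \neq 0$, then
$(m_j)^{*}(\xi_1,-\xi_1)=m_j(\xi_1,0)=0$ for all $\xi_1$ and $j$.
By \eqref{reduction}, Proposition \ref{H1-prop} applies to $m^{*}$.
Together with \eqref{transpose} and \eqref{Fefferman}, it gives
\[
\left|\int_{\R^n}T_m(f_1,f_2)\,g\, dx\right|
\lesssim \|T_{m^{*}}(f_1,g)\|_{H^1}\|f_2\|_{BMO}
\lesssim \|f_1\|_{L^2}\|g\|_{L^2}\|f_2\|_{BMO}
\]
for $f_1,f_2,g \in \calS(\R^n)$.
This proves Theorem \ref{mainthm2} (1).
\qed

\appendix\section{}\label{appendix}

\begin{proof}[Proof of Lemma \ref{paraproduct}]
Let $b \in \calS(\R^n)$ satisfy $\|b\|_{L^{\infty}} \le 1$, and put
$u=e^{t\Delta}f$ and $v=e^{t\Delta}b$.
All norms below are taken in the variable $x$.
We first show that
\begin{equation}\label{heat}
\int_0^{\infty}\|\nabla e^{t\Delta}(bu)\|_{L^2}^2\, dt
\lesssim \|f\|_{L^2}^2 .
\end{equation}
For this we may assume, by linearity, that $f$ and $b$ are real.
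The functions $u$ and $v$ are Schwartz in $x$ and smooth in $t$, and
$|v| \le 1$.
Integration by parts gives
$\frac{d}{dt}\|u\|_{L^2}^2=-2\|\nabla u\|_{L^2}^2$ and
\begin{align*}
\frac{d}{dt}\|uv\|_{L^2}^2
&=-2\int_{\R^n}\big(u^2|\nabla v|^2+v^2|\nabla u|^2
+4uv\,\nabla u \cdot \nabla v\big)\, dx
\\
&\le -\|u\nabla v\|_{L^2}^2+14\|\nabla u\|_{L^2}^2 ,
\end{align*}
where we used
$8|uv\,\nabla u \cdot \nabla v| \le u^2|\nabla v|^2+16v^2|\nabla u|^2$.
Integrating in $t$, we obtain
\begin{equation}\label{energy}
\int_0^{\infty}\|\nabla u\|_{L^2}^2\, dt \le \frac{1}{2}\|f\|_{L^2}^2,
\qquad
\int_0^{\infty}\|u\nabla v\|_{L^2}^2\, dt \le 8\|f\|_{L^2}^2 .
\end{equation}
Next,
\[
\nabla e^{t\Delta}(bu)(x)-u(x)\nabla v(x)
=\int_{\R^n}\nabla p_t(y)\,b(x-y)\big(u(x-y)-u(x)\big)\, dy .
\]
Since $\|u(\cdot-y)-u\|_{L^2} \le |y|\,\|\nabla u\|_{L^2}$ and
$\int|y|\,|\nabla p_t(y)|\, dy=n$, the right side has $L^2$-norm at most
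$n\|\nabla u\|_{L^2}$.
Thus \eqref{heat} follows from \eqref{energy}.

Now let $I_j=[4^{-j},4^{1-j})$.
These intervals partition $(0,\infty)$, and $\varphi(2^{-j}D)f$ is the
average of $u$ over $t \in I_j$.
For such $t$, we have $2^{-j}|\xi|e^{-t|\xi|^2} \ge R^{-1}e^{-4R^2}$ on the
annulus that supports $\widehat{g_j}$.
Hence, by Plancherel's theorem,
\[
\left|\int_{\R^n}bu\,g_j\, dx\right|
\lesssim 2^{-j}\|\nabla e^{t\Delta}(bu)\|_{L^2}\|g_j\|_{L^2},
\qquad t \in I_j .
\]
We average over $I_j$, which has length $3 \cdot 4^{-j}$, and apply
Schwarz's inequality in $t$ and in $j$:
\begin{align*}
\bigg|\int_{\R^n}b\sum_jg_j\,\varphi(2^{-j}D)f\, dx\bigg|
&\lesssim \sum_j\|g_j\|_{L^2}
\bigg(\int_{I_j}\|\nabla e^{t\Delta}(bu)\|_{L^2}^2\, dt\bigg)^{1/2}
\\
&\lesssim \|f\|_{L^2}\bigg(\sum_j\|g_j\|_{L^2}^2\bigg)^{1/2},
\end{align*}
the last step by \eqref{heat}.
The supremum of the left side over $b$ is the $L^1$-norm in the lemma.
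\end{proof}

\begin{thebibliography}{99}

\bibitem{CLMS}
R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes,
Compensated compactness and Hardy spaces,
J. Math. Pures Appl. (9) 72 (1993), 247--286.

\bibitem{CM}
R. Coifman and Y. Meyer,
Au del\`a des op\'erateurs pseudo-diff\'erentiels,
Ast\'erisque 57 (1978).

\bibitem{DJ}
G. David and J.-L. Journ\'e,
A boundedness criterion for generalized Calder\'on-Zygmund operators,
Ann. of Math. (2) 120 (1984), 371--397.

\bibitem{FS}
C. Fefferman and E. M. Stein,
$H^p$ spaces of several variables,
Acta Math. 129 (1972), 137--193.

\bibitem{GMT}
L. Grafakos, A. Miyachi and N. Tomita,
On multilinear Fourier multipliers of limited smoothness,
Canad. J. Math. 65 (2013), 299--330.

\bibitem{GNNS}
L. Grafakos, S. Nakamura, H. V. Nguyen and Y. Sawano,
Multiplier conditions for boundedness into Hardy spaces,
arXiv:1702.08190.

\bibitem{GS}
L. Grafakos and Z. Si,
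The H\"ormander multiplier theorem for multilinear operators,
J. Reine Angew. Math. 668 (2012), 133--147.

\bibitem{GT}
L. Grafakos and R. H. Torres,
Multilinear Calder\'on-Zygmund theory,
Adv. Math. 165 (2002), 124--164.

\bibitem{KS}
C. Kenig and E. M. Stein,
Multilinear estimates and fractional integration,
Math. Res. Lett. 6 (1999), 1--15.

\bibitem{Kovac-Skreb}
V. Kova\v{c} and K. A. \v{S}kreb,
Bellman functions and $L^p$ estimates for paraproducts,
arXiv:1609.02895.

\bibitem{MST}
A. Miyachi, N. Shida and N. Tomita,
Limited smoothness conditions with mixed norms for bilinear Fourier
multipliers,
arXiv:1912.06233.

\bibitem{MT-RMI}
A. Miyachi and N. Tomita,
Minimal smoothness conditions for bilinear Fourier multipliers,
Rev. Mat. Iberoam. 29 (2013), 495--530.

\bibitem{MT-TMJ}
A. Miyachi and N. Tomita,
Boundedness criterion for bilinear Fourier multiplier operators,
Tohoku Math. J. (2) 66 (2014), 55--76.

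\bibitem{PV}
S. Petermichl and A. Volberg,
Heating of the Ahlfors-Beurling operator: weakly quasiregular maps on the
plane are quasiregular,
Duke Math. J. 112 (2002), 281--305.

\bibitem{Pisier}
G. Pisier,
Grothendieck's theorem, past and present,
Bull. Amer. Math. Soc. (N.S.) 49 (2012), 237--323.

\bibitem{Stein}
E. M. Stein,
Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals,
Princeton University Press, Princeton, NJ, 1993.

\bibitem{Tomita}
N. Tomita,
A H\"ormander type multiplier theorem for multilinear operators,
J. Funct. Anal. 259 (2010), 2028--2044.

\end{thebibliography}

\end{document}
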